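\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{\sffamily\bfseries Unit equations, digit sums and Fermat varieties\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove $abc$ theorems for the unit equation $x_1+\cdots+x_n=1$ over function fields of characteristic $p$, for all $n$ and $p$ and without any separability hypothesis. The inequalities of Brownawell--Masser--Voloch and Shapiro--Sparer keep their characteristic $0$ constants, provided that solutions are factored into Frobenius powers and multiplicities are replaced by their digit sums in base $p$. As an application, let $Z$ be a subvariety of a torus that contains no translate of a non-trivial subtorus. We show that its preimage under the $N$-th power map contains no rational or elliptic curves, unless $N$ divides a sum of boundedly many powers of $p$. For Fermat complete intersections of large codimension we find the exact bound. We also treat the Fermat equation in any number of variables.
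\end{abstract}

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $K$ be the function field of a curve of genus $g$ over $k$. Fix a finite set $S$ of at least two places of $K$, write $\mathcal O_S^\ast$ for the group of $S$-units and $H_K$ for the height, and put
\[
\chi:=|S|+2g-2 .
\]
We are concerned with the equation
\begin{equation}\label{eUnit}
x_1+\cdots+x_n=1\quad\text{in } x_1,\ldots,x_n\in\mathcal O_S^\ast .
\end{equation}
A solution is non-degenerate if no non-empty subsum of the left hand side vanishes. In characteristic $0$, Voloch \cite{Voloch} and Brownawell and Masser \cite{BM} proved that non-degenerate solutions satisfy
\begin{equation}\label{eBM}
H_K(x_i)\le\binom n2\chi ,
\end{equation}
extending the case $n=2$ due to Stothers and Mason \cite{Mason}.

In characteristic $p$ the Frobenius map destroys (\ref{eBM}), and for $n\ge3$ extracting $p$-th roots does not repair it. For instance, for every power $q$ of $p$ we have
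\begin{equation}\label{eExample}
t+(1-t)^{1-q}-t^q(1-t)^{1-q}=1 .
\end{equation}
The substitutes for (\ref{eBM}) found by Wang \cite{Wang}, Hsia and Wang \cite{HW} and Cherry and Toropu \cite{CT} require linear independence over some $K^{p^s}$ and lose a factor $p^{s-1}$, which can be as large as the height itself. Derksen and Masser \cite{DM} described all solutions in terms of Frobenius families. For $n=3$, Koymans and Pagano \cite{KP} bounded the generators of these families quadratically in $|S|$, and they observed that no linear bound exists for them.

Our first result says that (\ref{eBM}) nevertheless survives, with the same constant, once a solution is factored into Frobenius powers.

\begin{theorem}\label{tHeight}
Let $(x_1,\ldots,x_n)\notin k^n$ be a non-degenerate solution of (\ref{eUnit}). Then there are powers $q_1<\cdots<q_h$ of $p$ with $h\le n-1$, and elements $u_{i\ell}\in K^\ast$, such that for every $i$
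\[
x_i=u_{i1}^{q_1}\cdots u_{ih}^{q_h}\qquad\text{and}\qquad H_K(u_{i1})+\cdots+H_K(u_{ih})\le\binom n2\chi .
\]
\end{theorem}

Here and below $1$ counts as a power of $p$. The $u_{i\ell}$ need not be $S$-units. By Theorem \ref{tHeight} the valuations of $x_i$ are, on average, short sums of powers of $p$ with signs. This is not enough for Fermat equations, because every exponent prime to $p$ divides some $p^f-1$. The next two theorems remove the signs. We write $s_p(a)$ for the sum of the base $p$ digits of an integer $a\ge0$.

\begin{theorem}\label{tDigit}
Every solution of (\ref{eUnit}) satisfies
\[
\sum_v\ \min_{j:\ v(x_j)\le0}s_p(-v(x_j))\le2^{n-1}\binom n2\chi .
\]
\end{theorem}

For a non-zero polynomial $f\in k[t]$ let $\rho(f)$ be its number of distinct roots, and put $\deg_pf:=\sum_{\alpha\in k}s_p(\operatorname{ord}_\alpha f)$.

\begin{theorem}\label{tCoprime}
Let $f_0,\ldots,f_n\in k[t]$ be non-zero, pairwise coprime and not all constant. If $f_0+\cdots+f_n=0$, then
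\[
\max_i\deg_pf_i\le(n-1)\bigl(\rho(f_0\cdots f_n)-1\bigr).
\]
\end{theorem}

With $\deg$ in place of $\deg_p$, this is the characteristic $0$ theorem of Shapiro and Sparer \cite{SS}; see also \cite{dB}.

In characteristic $0$ such inequalities control the curves of small genus on varieties of Fermat type, as soon as the exponent $N$ is large. Koymans and Pagano \cite{KP} pointed out that it was unclear how to carry this over to characteristic $p$, and they treated the Fermat surface. It turns out that in all dimensions the size of $N$ should be replaced by the following quantity.

\begin{definition}
The \emph{weight} $w_p(N)$ of an integer $N>0$ is the minimum of $s_p(M)$ over the positive multiples $M$ of $N$. Equivalently, it is the least $w\ge1$ such that $N$ divides a sum of $w$ powers of $p$, repetitions allowed.
\end{definition}

If $p\equiv1\bmod N$, then $w_p(N)=N$. If $p^f-1$ divides $N$, then $w_p(N)\ge f(p-1)$, as one sees by reducing exponents modulo $f$ and carrying. So for each $p$ the weight exceeds any given bound on a set of positive density. Our main application is the following.

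\begin{theorem}\label{tTorus}
For all $n,d\ge1$ there is a constant $C=C(n,d)$, independent of $p$ and $k$, with the following property. Let $Z\subseteq(k^\ast)^n$ be defined by polynomials of degree at most $d$, and suppose that $Z$ contains no translate of a subtorus of positive dimension. If
\[
Z_N:=\{(x_1,\ldots,x_n)\in(k^\ast)^n:(x_1^N,\ldots,x_n^N)\in Z\}
\]
contains an irreducible curve of geometric genus $g$, then $w_p(N)\le C\max(1,g)$. In particular $Z_N$ contains no rational or elliptic curves if $w_p(N)>C$.
\end{theorem}

The hypothesis on $Z$ is necessary, since a translate of a subtorus produces rational curves on every $Z_N$. The next theorem shows that the hypothesis on $N$ is also of the right kind.

Let $L_1,\ldots,L_m$ be linear forms on $k^{n+1}$, any $n+1$ of which are independent. Let $X_N(L)\subseteq\mathbb P^{m-1}$ consist of the points $(x_1:\cdots:x_m)$ for which $(x_1^N,\ldots,x_m^N)$ lies in the image of $(L_1,\ldots,L_m)$. For $p\nmid N$ this is a smooth $n$-dimensional complete intersection of diagonal hypersurfaces of degree $N$.

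\begin{theorem}\label{tSharp}
Suppose that $p\nmid N$, $n\ge1$ and $m>n(n+1)^2$. If $w_p(N)>n$, then no $X_N(L)$ contains a rational or elliptic curve. If $w_p(N)\le n$, then some $X_N(L)$ contains a rational curve.
\end{theorem}

Finally we turn to the Fermat equation itself. For $n\ge3$ the hyperplane (\ref{eUnit}) does contain translates of subtori, and the Fermat equation has non-trivial solutions for every exponent, see Section \ref{sCurves}. We say that $y_0,\ldots,y_n\in K^\ast$ are \emph{in general position} if the following holds for each power $q$ of $p$: when their span over $K^q$ has dimension $r$, any $r$ of them are linearly independent over $K^q$.

\begin{theorem}\label{tFermat}
Let $x_0,\ldots,x_n\in K^\ast$, not all proportional over $k$, satisfy
\begin{equation}\label{eFermat}
x_0^N+\cdots+x_n^N=0 ,
\end{equation}
and let $S$ be the set of places where $v(x_0),\ldots,v(x_n)$ are not all equal.
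\begin{itemize}
\item[(a)] At all but at most $(n+1)2^{n-1}\binom n2\chi/w_p(N)$ places, each of the values $v(x_0),\ldots,v(x_n)$ occurs at least twice.
\item[(b)] If $x_0^N,\ldots,x_n^N$ are in general position, then $w_p(N)\le2^{n+1}\binom n2\max(1,g)$. More precisely, $N$ divides a non-empty sum of at most this many powers of $p$, among which at most $n-1$ are distinct.
\item[(c)] If $K=k(t)$ and the $x_i$ are pairwise coprime polynomials, then $w_p(N)<n^2-1$.
\end{itemize}
Conversely, if $p\nmid N$ and $w_p(N)\le n-1$, then (\ref{eFermat}) has a solution in $k[t]$ that satisfies the hypotheses of both (b) and (c).
\end{theorem}

Part (c) matches the classical bound $N<n^2-1$ in characteristic $0$, see \cite{dB}. For $n=3$, part (b) contains the theorem of \cite{KP} on the Fermat surface, with $48$ in place of $480$ and without the assumption $p>480$.

Our proofs rest on the Wronskian method of Cartan \cite{Cartan} and of \cite{BM,Voloch}, in the characteristic $p$ form developed by St\"ohr and Voloch \cite{SV} and Garcia and Voloch \cite{GV} and used in \cite{Wang,HW,CT}. What we add is to use all the fields $K^q$ together. Only boundedly many of them matter, and each of these controls one block of digits of the valuations. The factor lost by the Wronskian is then, up to a constant, the place value of that block.

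\section{Preliminaries}\label{sPre}
Throughout, $q$ denotes a power of $p$ and $\sum_v$ runs over all places of $K$. The valuation ring of $v$ is $O_v$, and $H_K(x):=\sum_v\max(0,-v(x))$ for $x\in K^\ast$. Since $s_p$ is subadditive, we have
\begin{equation}\label{eSub}
s_p(c_1q_1+\cdots+c_hq_h)\le c_1+\cdots+c_h
\end{equation}
for all integers $c_\ell\ge0$ and powers $q_\ell$ of $p$.

\subsection{Orders and Wronskians}
For a separating element $t\in K$ let $D_t^{(i)}$ be the $i$-th Hasse derivative. It is $K^q$-linear when $i<q$. If $t$ is a uniformizer at $v$, then $D_t^{(i)}$ preserves $O_v$ and $v(D_t^{(i)}f)\ge v(f)-i$.

Let $E\subset K$ be a $k$-vector space of finite dimension $r\ge2$. An integer $\epsilon\ge0$ is an \emph{order} of $E$ if the restriction of $D_t^{(\epsilon)}$ to $E$ is not a $K$-linear combination of the restrictions of the $D_t^{(i)}$ with $i<\epsilon$. We use the following facts from \cite[Section 1]{SV}. There are exactly $r$ orders. They do not depend on $t$, and they do not change when $E$ is multiplied by an element of $K^\ast$. Moreover the set of orders is \emph{closed}, by which we mean that it is stable under decreasing base $p$ digits \cite[Corollary 1.9]{SV}.

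Let $r(q)$ be the dimension over $K^q$ of the span $K^qE$. Then $r(q)$ equals the number of orders below $q$, see \cite{GV}. Indeed, $D_t^{(0)},\ldots,D_t^{(q-1)}$ form a $K$-basis of $\operatorname{Hom}_{K^q}(K,K)$, so their restrictions span $\operatorname{Hom}_{K^q}(K^qE,K)$. We let $\sigma(q)$ be the sum of the orders below $q$.

For a $K^q$-basis $\mathbf z=(z_j)$ of $K^qE$ put
\[
W_t(\mathbf z):=\det\bigl(D_t^{(\epsilon)}z_j\bigr),
\]
where $\epsilon$ runs over the orders below $q$. These are precisely the orders of the $k$-span of $\mathbf z$. Hence $W_t(\mathbf z)\ne0$, and \cite[Proposition 1.4]{SV} gives
\[
W_t(f\mathbf z)=f^{r(q)}W_t(\mathbf z),\qquad W_u(\mathbf z)=(dt/du)^{\sigma(q)}W_t(\mathbf z)
\]
for $f\in K^\ast$ and separating $u$. A change of basis over $K^q$ multiplies $W_t$ by its determinant. Choose a uniformizer $t_v$ at each place and define
\[
\mu_v(\mathbf z):=v(W_{t_v}(\mathbf z))-\sum_jv(z_j).
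\]
This number does not change if we multiply all $z_j$ by one element of $K^\ast$, or a single $z_j$ by a non-zero element of $K^q$. Expanding the determinant, and using that $dt$ has degree $2g-2$, we find
\begin{equation}\label{eMu}
\mu_v(\mathbf z)\ge-\sigma(q),\qquad\sum_v\mu_v(\mathbf z)=\sigma(q)(2g-2).
\end{equation}
Furthermore $\mu_v(\mathbf z)\ge0$ if all $z_j$ are units at $v$.

\subsection{Jumps}
The function $r(q)$ is non-decreasing, starts at $r(1)=1$ and ends at $r$. The \emph{jumps} of $E$ are the powers $q_1<\cdots<q_h$ of $p$ with $r(pq_\ell)>r(q_\ell)$, so that $1\le h\le r-1$. We let $q_{h+1}$ be any power of $p$ above $q_h$. Then
\[
r(q_1)=1,\qquad r(q_{h+1})=r .
\]
The second equality means that a $k$-basis of $E$ remains independent over $K^{q_{h+1}}$. Every non-zero order lies in one of the intervals $[q_\ell,pq_\ell)$. Let $n_\ell$ be the number of orders in this interval, so $n_1+\cdots+n_h=r-1$. Put $\sigma_\ell:=\sigma(q_{\ell+1})$ for $0\le\ell\le h$. Note that $\sigma_0=0$ and that $\sigma_\ell\ge n_\ell q_\ell$ for $\ell\ge1$.

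\begin{lemma}\label{lOrders}
For $1\le\ell\le h$, every order below $q_{\ell+1}$ is at most $n_\ell q_\ell$. Furthermore
\[
\sum_{\ell=1}^h\frac{\sigma_\ell+\sigma_{\ell-1}}{q_\ell}\le\binom r2 .
\]
\end{lemma}

\begin{proof}
Let $\epsilon=aq_\ell+b$ be the $j$-th order in $[q_\ell,pq_\ell)$, where $1\le a<p$ and $0\le b<q_\ell$. Then $cq_\ell$ and $cq_\ell+b$ are orders for $1\le c\le a$. So $j\ge a$ if $b=0$, and $j\ge2a\ge a+1$ otherwise. In both cases $\epsilon\le jq_\ell$. This gives the first assertion, and also
\begin{equation}\label{eNewOrders}
\sigma_\ell-\sigma_{\ell-1}\le\binom{n_\ell+1}2q_\ell .
\end{equation}

Next we claim that the elements of a non-empty closed set $A\subseteq[0,q)$ have sum at most $(|A|-1)q/2$. This is clear for $q=1$. Assume it for $q$ and let $A\subseteq[0,pq)$ be closed and non-empty. Then $A$ is the disjoint union of sets $aq+A_a$ for $0\le a<e$, where $e\le p$ and $A_0\supseteq\cdots\supseteq A_{e-1}$ are non-empty closed subsets of $[0,q)$. Since $|A_a|$ is non-increasing, we have $\sum_aa|A_a|\le(e-1)|A|/2$. Hence the sum of the elements of $A$ is at most
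\[
\frac q2(e-1)|A|+\frac q2(|A|-e)=\frac{eq}2(|A|-1),
\]
which proves the claim.

For the set of orders below $q_\ell$ the claim reads $2\sigma_{\ell-1}\le(n_1+\cdots+n_{\ell-1})q_\ell$. Together with (\ref{eNewOrders}) this yields
\[
\sum_\ell\frac{\sigma_\ell+\sigma_{\ell-1}}{q_\ell}\le\sum_\ell\binom{n_\ell+1}2+\sum_{j<\ell}n_jn_\ell=\binom r2 .\qedhere
\]
\end{proof}

\subsection{Lemmata on linear relations}
Now suppose that $E$ is spanned by $S$-units $y_0,\ldots,y_n$. A \emph{$q$-basis} is a set of indices $I$ such that $(y_j)_{j\in I}$ is a basis of $K^qE$ over $K^q$. A \emph{$q$-expansion} of $y_i$ is an identity
\[
y_i=\sum_{j\in J}z_j,\qquad 0\ne z_j\in K^qy_j,
\]
in which the $y_j$ with $j\in J$ are linearly independent over $K^q$. A $q_1$-expansion has only one term. In a $q_{h+1}$-expansion we have $z_j\in k^\ast y_j$, because $J$ extends to a $k$-basis of $E$ and this is also a $q_{h+1}$-basis.

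\begin{lemma}\label{lExpansion}
To every $q$-basis $I$ one can attach integers $\nu_v(I)\ge0$ with $\sum_v\nu_v(I)=\sigma(q)\chi$, such that the following holds. If $y_i=\sum_{j\in J}z_j$ is a $q$-expansion and $I\supseteq J$ is a $q$-basis, then for all $j\in J$
\begin{equation}\label{eCramer}
v(y_i)-v(z_j)=\nu_v(I)-\nu_v\bigl((I\setminus\{j\})\cup\{i\}\bigr).
\end{equation}
In particular
\begin{equation}\label{eRelHeight}
\sum_v\max_{j\in J}\bigl(v(y_i)-v(z_j)\bigr)\le\sigma(q)\chi ,
\end{equation}
and all terms of this sum are non-negative.
\end{lemma}

\begin{proof}
Let $\nu_v(I)$ be $\mu_v((y_j)_{j\in I})$ for $v\notin S$, and this number plus $\sigma(q)$ for $v\in S$. By (\ref{eMu}) and the sentence following it, the $\nu_v(I)$ are non-negative and have the stated sum. Replacing $y_j$ by $y_i$ is a change of basis with determinant $z_j/y_j\in K^q$, which gives (\ref{eCramer}). So the maximum in (\ref{eRelHeight}) is at most $\nu_v(I)$. It is non-negative by the ultrametric inequality.
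\end{proof}

The next lemma is ordinary elimination over a valuation ring. It is the source of the positivity in Theorem \ref{tDigit}.

\begin{lemma}\label{lShorten}
Let $y=\sum_{j\in J}z_j$ with $y,z_j\in K^\ast$, and let $q$ and $v$ be given. Then $y=\sum_{j\in J'}c_jz_j$ for some $J'\subseteq J$ and non-zero $c_j\in K^q$, such that $v(c_j)\ge0$ and the $z_j$ with $j\in J'$ are linearly independent over $K^q$.
\end{lemma}

\begin{proof}
Suppose that there is a non-trivial relation $\sum_jd_jz_j=0$ over $K^q$. After dividing by a coefficient of least valuation, all $d_j$ lie in $O_v$ and one of them is $1$. Then $y=\sum_j(1-d_j)z_j$ has fewer non-zero terms, and we conclude by induction on $|J|$.
\end{proof}

\section{Proof of Theorem \ref{tHeight}}
Put $y_0:=1$ and $y_j:=x_j$ for $j\ge1$. The span $E$ of these elements has dimension $2\le r\le n$. Let $q_1,\ldots,q_h$ be its jumps.

For any $q$, linear dependence over $K^q$ defines a matroid on $\{0,\ldots,n\}$, and this matroid is connected. Indeed, suppose that the indices split into non-empty sets $A\ni0$ and $B$ whose spans meet only in $0$. By (\ref{eUnit}) the sum $\sum_{j\in B}x_j$ lies in both spans, so it vanishes, contradicting non-degeneracy. In a connected matroid any two elements lie in a common circuit \cite[Section 4.1]{Oxley}. Hence for each $i\ge1$ there is a $q$-expansion of $1$ in which the index $i$ occurs.

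Fix $i$. Taking $q=q_{\ell+1}$ and using (\ref{eRelHeight}), we obtain elements $\phi_\ell\in K^\ast$ for $0\le\ell\le h$ with
\[
\phi_\ell/x_i\in K^{q_{\ell+1}},\qquad H_K(\phi_\ell)\le\sigma_\ell\chi .
\]
Here $\phi_0=1$ and $\phi_h\in k^\ast x_i$, so we may take $\phi_h=x_i$. For $\ell\ge1$ the quotient $\phi_\ell/\phi_{\ell-1}$ lies in $K^{q_\ell}$, and we define $u_{i\ell}$ to be its $q_\ell$-th root. Then $x_i=\prod_\ell u_{i\ell}^{q_\ell}$, and Lemma \ref{lOrders} gives
\[
\sum_\ell H_K(u_{i\ell})\le\sum_\ell\frac{\sigma_\ell+\sigma_{\ell-1}}{q_\ell}\,\chi\le\binom n2\chi .
\]
This proves Theorem \ref{tHeight}.

\section{Proof of Theorem \ref{tDigit}}
We may assume that some $x_j$ is non-constant, and we define $y_j$, $E$ and $q_\ell$ as in the previous section. We only consider expansions of $1$ with $J\subseteq\{1,\ldots,n\}$.

For fixed $q$, linear independence shows that such an expansion is determined by $J$, and that none of the sets $J$ that occur contains another. So there are at most $2^{n-1}$ of them. Let $\delta_\ell(v)$ be the maximum of $-v(z_j)$ over all terms of all these expansions with $q=q_{\ell+1}$. By (\ref{eRelHeight}) we have
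\begin{equation}\label{eDelta}
\sum_v\delta_\ell(v)\le2^{n-1}\sigma_\ell\chi .
\end{equation}

Now fix a place $v$. We start from $1=x_1+\cdots+x_n$ and apply Lemma \ref{lShorten} with $q=q_{h+1},q_h,\ldots,q_1$ in turn, each time to the identity just obtained. This produces a $q_{\ell+1}$-expansion of $1$ for $\ell=h,\ldots,0$, and each index set is contained in the preceding one. The last expansion consists of the single term $1$. Let $j$ be its index. Then $j$ occurs in all our expansions, and we write $z^{(\ell)}$ for the term with index $j$ in the $q_{\ell+1}$-expansion.

Put $b_\ell:=-v(z^{(\ell)})$, so that $b_0=0$ and $b_h=-v(x_j)$. By construction $z^{(\ell-1)}/z^{(\ell)}$ lies in $K^{q_\ell}\cap O_v$. Therefore $b_\ell-b_{\ell-1}=c_\ell q_\ell$ for an integer $c_\ell\ge0$. It follows that
\[
-v(x_j)=c_1q_1+\cdots+c_hq_h,\qquad0\le c_\ell q_\ell\le b_\ell\le\delta_\ell(v).
\]
Thus $v(x_j)\le0$, and (\ref{eSub}) gives $s_p(-v(x_j))\le\sum_\ell\delta_\ell(v)/q_\ell$. Summing over $v$ and using (\ref{eDelta}) and Lemma \ref{lOrders}, we obtain Theorem \ref{tDigit}.

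\section{Proof of Theorem \ref{tCoprime}}
We first prove a version of Cartan's truncated inequality \cite{Cartan} for each block of digits separately. It will also be used for Theorem \ref{tSharp}.

\begin{lemma}\label{lCartan}
Let $y_1,\ldots,y_m\in K^\ast$ span a $k$-space $E$ of dimension at least $2$, and put $a_i(v):=v(y_i)-\min_jv(y_j)$. Let $T$ be a finite set of places, and suppose that for each $v\notin T$ at most $\kappa$ of the $a_i(v)$ are positive. Let $\rho$ be the number of pairs $(i,v)$ with $v\notin T$ and $a_i(v)>0$. Then there are integers $B_{i\ell}\ge0$ such that for all $i$
\begin{equation}\label{eB1}
\sum_{v\notin T}s_p(a_i(v))\le\sum_{\ell=1}^h\frac{B_{i\ell}}{q_\ell},
\end{equation}
and such that, for $1\le\ell\le h$ and every $I$ for which $(y_i)_{i\in I}$ spans $E$,
\begin{equation}\label{eB2}
\sum_{i=1}^mB_{i\ell}\le\kappa\sum_{i\in I}B_{i\ell}+n_\ell q_\ell\rho+\kappa\sigma_\ell(2g-2+|T|).
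\end{equation}
\end{lemma}

\begin{proof}
While working at a place $v$ we multiply all $y_i$ by a common factor so that $v(y_i)=a_i(v)$. This affects neither the orders nor $\mu_v$.

\medskip
\noindent\textbf{Definition of $B_{i\ell}$.}
Let $\Lambda_q\subseteq O_v$ be the module generated by $E$ over the discrete valuation ring $O_v\cap K^q$. It is free of rank $r(q)$. Its submodule $K^qy_i\cap\Lambda_q$ has rank one and torsion-free quotient, so a generator of this submodule is part of a basis of $\Lambda_q$. For $0\le\ell\le h$ let $y_{i\ell}$ be such a generator for $q=q_{\ell+1}$, and put $b_{i\ell}(v):=v(y_{i\ell})$.

The module $\Lambda_{q_1}$ has rank one and contains an element of valuation $0$, so $b_{i0}(v)=0$. Any $k$-basis of $E$ containing $y_i$ is a basis of $\Lambda_{q_{h+1}}$, so $b_{ih}(v)=a_i(v)$. Finally $y_{i\ell}$ lies in $K^{q_\ell}y_i\cap\Lambda_{q_\ell}$, so $b_{i\ell}(v)-b_{i,\ell-1}(v)$ is a non-negative multiple of $q_\ell$. Hence $0\le b_{i\ell}(v)\le a_i(v)$, and (\ref{eSub}) gives
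\[
s_p(a_i(v))\le\sum_{\ell=1}^h b_{i\ell}(v)/q_\ell .
\]
Thus (\ref{eB1}) holds with $B_{i\ell}:=\sum_{v\notin T}b_{i\ell}(v)$.

\medskip
\noindent\textbf{Lower bound for the Wronskian.}
Fix $\ell\ge1$ and put $q:=q_{\ell+1}$. Let $R_v:=v(W_{t_v}(\mathbf z))$, where $\mathbf z$ is a basis of $\Lambda_q$. This is non-negative and independent of the basis. Choose a basis containing $y_{i\ell}$. By Lemma \ref{lOrders} the entries in the column of $y_{i\ell}$ have valuation at least $b_{i\ell}(v)-n_\ell q_\ell$, and all other entries lie in $O_v$. So $b_{i\ell}(v)\le R_v+n_\ell q_\ell$. Summing over the pairs $(i,v)$ counted by $\rho$, we get
\begin{equation}\label{eLower}
\sum_{i=1}^mB_{i\ell}\le\kappa\sum_{v\notin T}R_v+n_\ell q_\ell\rho .
\end{equation}

\medskip
\noindent\textbf{Upper bound for the Wronskian.}
Choose $J\subseteq I$ such that $\mathbf y=(y_j)_{j\in J}$ is a basis of $K^qE$. Since $y_{j\ell}\in K^qy_j\cap\Lambda_q$, we have
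\[
\mu_v(\mathbf y)=\mu_v\bigl((y_{j\ell})_{j\in J}\bigr)\ge R_v-\sum_{j\in J}b_{j\ell}(v).
\]
We use this for $v\notin T$, and we use $\mu_v(\mathbf y)\ge-\sigma_\ell$ for $v\in T$. Then (\ref{eMu}) yields
\[
\sum_{v\notin T}R_v\le\sum_{i\in I}B_{i\ell}+\sigma_\ell(2g-2+|T|).
\]
Substituting this in (\ref{eLower}) gives (\ref{eB2}).
\end{proof}

To deduce Theorem \ref{tCoprime}, apply the lemma to $f_0,\ldots,f_n\in k(t)$ with $T=\{\infty\}$, $\kappa=1$ and $\rho=\rho(f_0\cdots f_n)\ge1$. The span of the $f_j$ has dimension $2\le r\le n$, and for each $i$ it is spanned by the $f_j$ with $j\ne i$. So (\ref{eB2}) becomes
\[
B_{i\ell}\le n_\ell q_\ell\rho-\sigma_\ell\le n_\ell q_\ell(\rho-1).
\]
Now (\ref{eB1}) gives $\deg_pf_i\le(r-1)(\rho-1)\le(n-1)(\rho-1)$, as required.

\section{Application to Fermat varieties}
In this section we prove Theorems \ref{tTorus}, \ref{tSharp} and \ref{tFermat}, apart from the existence statements, which are proved in Section \ref{sCurves}.

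\subsection{Subvarieties of tori}
Theorem \ref{tDigit} gives no information at a place where some $x_j$ is a unit. The following lemma provides enough equations for $Z$ to avoid this situation.

\begin{lemma}\label{lEquations}
There is a constant $C_1=C_1(n,d)$ such that, for $Z$ as in Theorem \ref{tTorus}, there is a set $\mathcal F$ of at most $C_1$ Laurent polynomials with the following properties. Each $F\in\mathcal F$ has at most $C_1$ terms and equals $1$ on $Z$. For every non-zero $\mathbf a\in\mathbb Z^n$ there is $F\in\mathcal F$ all of whose monomials $X^\alpha$ satisfy $\langle\mathbf a,\alpha\rangle\ne0$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of exponents of the monomials of degree at most $d$. We can define $Z$ by at most $|\mathcal A|$ polynomials $f_i$ supported on $\mathcal A$. A non-zero $\mathbf a\in\mathbb Z^n$ induces a partition $P$ of $\mathcal A$ into the level sets of $\langle\mathbf a,\cdot\rangle$. We construct one $F$ for each partition that arises in this way.

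Write $f_i=\sum_{B\in P}f_{i,B}$ with $f_{i,B}$ supported on $B$. If $\xi\in(k^\ast)^n$ were a common zero of all $f_{i,B}$, then $Z$ would contain $(\xi_1\lambda^{a_1},\ldots,\xi_n\lambda^{a_n})$ for all $\lambda\in k^\ast$, which we have excluded. So the $f_{i,B}$ and $X_0X_1\cdots X_n-1$ have no common zero in $k^{n+1}$. By the effective Nullstellensatz \cite{Kollar}, $1$ is a combination of these polynomials with coefficients whose degrees are bounded in terms of $n$ and $d$ only. Eliminating $X_0$, we obtain
\[
1=\sum_{i,B}g_{i,B}f_{i,B},
\]
where the $g_{i,B}$ are Laurent polynomials with a bounded number of terms.

Let $\Gamma\subseteq\mathbb Z^n$ be generated by the differences of elements lying in the same block of $P$. The ring of Laurent polynomials is graded by $\mathbb Z^n/\Gamma$, and $f_{i,B}$ is homogeneous of degree $[B]$, the common class of the elements of $B$. Taking the part of degree $0$ of the identity, we may assume that $g_{i,B}$ is homogeneous of degree $-[B]$. Now put
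\[
F:=1-\sum_{i,B}g_{i,B}f_i=-\sum_i\sum_{B\ne B'}g_{i,B}f_{i,B'} .
\]
Then $F=1$ on $Z$. Any $\mathbf a$ that induces $P$ is orthogonal to $\Gamma$ and takes different values on different blocks. Hence $\langle\mathbf a,\alpha\rangle\ne0$ for all monomials $X^\alpha$ of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tTorus}]
Let $K$ be the function field of the curve and let $x_1,\ldots,x_n\in K^\ast$ be the coordinate functions. Let $S$ be the set of places where $\mathbf a_v:=(v(x_1),\ldots,v(x_n))$ is non-zero. Some $x_i$ is non-constant, so $|S|\ge2$. To each $v\in S$ we assign an $F\in\mathcal F$ that Lemma \ref{lEquations} provides for $\mathbf a_v$.

For $F=\sum_\alpha c_\alpha X^\alpha\in\mathcal F$ we have the unit equation $\sum_\alpha c_\alpha x^{N\alpha}=1$. At a place assigned to $F$, every term has valuation $N\langle\mathbf a_v,\alpha\rangle\ne0$. Such a place therefore contributes at least $w_p(N)$ to the sum in Theorem \ref{tDigit}. Adding over $F$, we find
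\[
w_p(N)\,|S|\le C\chi,\qquad C:=C_1\,2^{C_1-1}\binom{C_1}2 .
\]
Since $|S|\ge2$, we have $\chi\le|S|\max(1,g)$, and the theorem follows.
\end{proof}

\subsection{Complete intersections}
We prove the first assertion of Theorem \ref{tSharp} by induction on $n$, the case $n=0$ being empty. Suppose that $X_N(L)$ contains a curve of geometric genus $g\le1$. A coordinate hyperplane meets $X_N(L)$ in a variety of the same kind with parameters $(n-1,m-1)$. So we may assume that the curve is given by $x_1,\ldots,x_m\in K^\ast$, where $K$ is its function field.

Put $y_i:=x_i^N$. The span $E$ of the $y_i$ has dimension $2\le r\le n+1$, and any $n+1$ of the $y_i$ span $E$. In particular Lemma \ref{lCartan} applies with $T=\emptyset$ and $\kappa=n$, and we have $\rho>0$. For each $\ell$ let $I$ consist of $n+1$ indices for which $B_{i\ell}$ is smallest. Then (\ref{eB2}) gives
\[
\Bigl(1-\frac{n(n+1)}m\Bigr)\sum_{i=1}^mB_{i\ell}\le n_\ell q_\ell\rho .
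\]
The factor on the left exceeds $n/(n+1)$, because $m>n(n+1)^2$. All $a_i(v)$ are divisible by $N$, so (\ref{eB1}) shows that
\[
w_p(N)\rho\le\sum_{i,\ell}\frac{B_{i\ell}}{q_\ell}<\frac{n+1}n(r-1)\rho\le(n+1)\rho .
\]
Hence $w_p(N)\le n$, as desired.

\subsection{The Fermat equation}
We now prove parts (a), (b) and (c) of Theorem \ref{tFermat}.

\medskip
\noindent\textbf{Part (a).}
Divide (\ref{eFermat}) by $-x_i^N$ and apply Theorem \ref{tDigit}. A place where $v(x_i)$ differs from all other $v(x_j)$ contributes at least $w_p(N)$. Adding over $i$ gives (a).

\medskip
\noindent\textbf{Part (b).}
We use the notation of Section \ref{sPre} for the $S$-units $y_j:=(x_j/x_0)^N$, so that $2\le r\le n$ and $h\le n-1$. We take $q_{h+1}$ larger than all differences $v(y_i)-v(y_j)$. Let $\Delta_\ell(v)$ be the maximum of $\nu_v(I)$ over all $q_{\ell+1}$-bases $I$. There are at most $2^n$ such bases, so
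\begin{equation}\label{eBigDelta}
\sum_v\Delta_\ell(v)\le2^n\sigma_\ell\chi .
\end{equation}
By (\ref{eCramer}), every term $z_j$ of a $q_{\ell+1}$-expansion of any $y_i$ satisfies $|v(y_i)-v(z_j)|\le\Delta_\ell(v)$.

Fix $v\in S$. Choose $i$ with $v(y_i)$ minimal, and choose $i'$ with $a:=v(y_{i'})-v(y_i)>0$. Note that $N\mid a$, and that $q_1\mid a$ because $r(q_1)=1$. Let $1\le\ell\le h$ and $q:=q_{\ell+1}$. Lemma \ref{lShorten}, applied to $y_i=-\sum_{j\ne i}y_j$, gives a $q$-expansion $y_i=\sum_{j\in J}z_j$ with $i\notin J$ and $v(z_j)\ge v(y_i)$. The set $J\cup\{i\}$ is dependent, so by general position $J$ is a $q$-basis. We can therefore write $y_{i'}=\sum_{j\in J}d_jz_j$ with $d_j\in K^q$. Pick $j$ with $v(d_jz_j)\le v(y_{i'})$. Then
\[
a\equiv\bigl(v(y_{i'})-v(d_jz_j)\bigr)+\bigl(v(z_j)-v(y_i)\bigr)\bmod q ,
\]
and both brackets lie between $0$ and $\Delta_\ell(v)$. So the least non-negative residue of $a$ modulo $q_{\ell+1}$ is at most $2\Delta_\ell(v)$. Cutting the base $p$ expansion of $a$ at the jumps, we obtain
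\[
a=c_1(v)q_1+\cdots+c_h(v)q_h,\qquad0\le c_\ell(v)\le2\Delta_\ell(v)/q_\ell .
\]
By (\ref{eBigDelta}) and Lemma \ref{lOrders}, the sum of all $c_\ell(v)$ with $v\in S$ is at most $2^{n+1}\binom n2\chi$. As $\chi\le|S|\max(1,g)$, some $v\in S$ has $\sum_\ell c_\ell(v)\le2^{n+1}\binom n2\max(1,g)$. This proves (b).

\medskip
\noindent\textbf{Part (c).}
Put $\rho:=\rho(x_0\cdots x_n)=\sum_i\rho(x_i)$. Theorem \ref{tCoprime} gives
\[
w_p(N)\rho(x_i)\le\deg_p(x_i^N)\le(n-1)(\rho-1).
\]
Adding over $i$ yields $w_p(N)\rho\le(n^2-1)(\rho-1)$, which implies (c). The same argument shows that a solution of $x_0^{N_0}+\cdots+x_n^{N_n}=0$ in pairwise coprime non-zero polynomials, not all constant, forces $\sum_i1/w_p(N_i)>1/(n-1)$.

\medskip
Let us compare (b) with \cite{KP}. There $n=3$, $g=0$, $p\nmid N$, and no quotient $x_i/x_j$ with $i\ne j$ is a $p$-th power. Hence for $q\ge p$ any two of the $x_i^N$ are independent over $K^q$. If $r(q)=3$, then (\ref{eFermat}) is the only relation up to scaling, so any three are independent. Thus the $x_i^N$ are in general position, and (b) shows that $N$ divides $ap^s+b$ with $a,b\ge0$ and $0<a+b\le48$. If $ab=0$, then $N\le48$, and we may instead take $a=b=N$. In the terminology of \cite{KP}, the integer $N$ is not $(48,p)$-good.

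\section{Curves inside Fermat varieties}\label{sCurves}
It remains to construct the curves promised in Theorems \ref{tSharp} and \ref{tFermat}. We use products of a kind that is familiar from B\"uchi's problem in positive characteristic, see \cite{PW}.

Suppose that $p\nmid N$, put $w:=w_p(N)$ and let $m\ge w+2$. Choose $e$ coprime to the order of $p$ modulo $N$ such that $Q:=p^e\ge m$. Then $Q$ and $p$ generate the same subgroup of $(\mathbb Z/N\mathbb Z)^\ast$. So $N$ divides a sum $M=Q_1+\cdots+Q_w$ of distinct powers of $Q$. For distinct $\alpha_1,\ldots,\alpha_m\in\mathbb F_Q$ put
\[
x_i:=(t-\alpha_i)^{M/N},\qquad P(X):=\prod_{j=1}^w(t^{Q_j}-X).
\]
Then $x_i^N=P(\alpha_i)$ for all $i$.

If $w\le n$, identify $k^{n+1}$ with the space of polynomials of degree at most $n$, and let $L_i$ be evaluation at $\alpha_i$. Then $(x_1:\cdots:x_m)$ is a rational curve on $X_N(L)$. This completes the proof of Theorem \ref{tSharp}.

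If $w\le n-1$, take $m=n+1$. Lagrange interpolation gives
\[
\sum_i\frac{x_i^N}{\prod_{j\ne i}(\alpha_i-\alpha_j)}=0 .
\]
After scaling the $x_i$ by constants, this is a solution of (\ref{eFermat}) in pairwise coprime polynomials. To check general position, fix $q$. Up to a factor in $K^q$, the element $x_i^N$ is the value at $\alpha_i$ of $\prod_{Q_j<q}(t^{Q_j}-X)$. The coefficients of this polynomial in $X$ have distinct degrees in $t$, all below $q$, so they are independent over $K^q$. General position now follows from the Vandermonde determinant. This completes the proof of Theorem \ref{tFermat}.

Next we explain why parts (b) and (c) need a hypothesis on the solution. Let $q\ge4$ with $q\equiv1\bmod N$. Substituting $t^N$ for $t$ in (\ref{eExample}) gives a non-degenerate rational curve on the Fermat surface, whatever the weight of $N$; these are the curves found in \cite{KP}. The identity (\ref{eExample}) also shows that the minimum in Theorem \ref{tDigit} cannot be replaced by a maximum. After clearing denominators, it shows that Theorem \ref{tCoprime} fails if the $f_i$ are only assumed to have no common factor and no vanishing proper subsum.

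In higher dimension it is not even enough to ask, as in \cite{KP}, that no $x_i/x_j$ is a $p$-th power. Take distinct $\alpha_1,\ldots,\alpha_4\in\mathbb F_q$ and put
\[
\phi_i:=(t-\alpha_i)^{q-1}=\frac{t^q-\alpha_i}{t-\alpha_i}.
\]
The $\phi_i$ are the images of the $\alpha_i$ under a M\"obius transformation, so their cross-ratio is a constant $\lambda\ne0,1$. Expanding $(\phi_1-\phi_2)(\phi_3-\phi_4)=\lambda(\phi_1-\phi_3)(\phi_2-\phi_4)$ gives
\[
\phi_1\phi_3+\phi_2\phi_4-\lambda(\phi_1\phi_2+\phi_3\phi_4)+(\lambda-1)(\phi_1\phi_4+\phi_2\phi_3)=0 .
\]
This is a vanishing sum of six $N$-th powers, and no quotient of two of them is a $p$-th power.

Because of such examples, our results do not decide when a Fermat hypersurface is covered by rational curves. Shioda and Katsura \cite{SK} proved that the Fermat surface of degree $N\ge4$ prime to $p$ is unirational exactly when $w_p(N)=2$. We leave open whether uniruledness of (\ref{eFermat}) always bounds $w_p(N)$ in terms of $n$.

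\begin{thebibliography}{99}
\bibitem{dB} M. de Bondt, Another generalization of Mason's ABC-theorem, arXiv:0707.0434.
\bibitem{BM} W. D. Brownawell and D. W. Masser, Vanishing sums in function fields, \emph{Math. Proc. Cambridge Philos. Soc.} 100 (1986).
\bibitem{Cartan} H. Cartan, Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees, \emph{Mathematica (Cluj)} 7 (1933).
\bibitem{CT} W. Cherry and C. Toropu, Generalized ABC theorems for non-Archimedean entire functions of several variables in arbitrary characteristic, \emph{Acta Arith.} 136 (2009), arXiv:0807.4332.
\bibitem{DM} H. Derksen and D. Masser, Linear equations over multiplicative groups, recurrences, and mixing I, \emph{Proc. London Math. Soc.} 104 (2012).
\bibitem{GV} A. Garcia and J. F. Voloch, Wronskians and linear independence in fields of prime characteristic, \emph{Manuscripta Math.} 59 (1987).
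\bibitem{HW} L.-C. Hsia and J. T.-Y. Wang, The ABC theorem for higher-dimensional function fields, \emph{Trans. Amer. Math. Soc.} 356 (2004).
\bibitem{Kollar} J. Koll\'ar, Sharp effective Nullstellensatz, \emph{J. Amer. Math. Soc.} 1 (1988).
\bibitem{KP} P. Koymans and C. Pagano, Unit equations and Fermat surfaces in positive characteristic, arXiv preprint (2018).
\bibitem{Mason} R. C. Mason, \emph{Diophantine equations over function fields}, Cambridge University Press, 1984.
\bibitem{Oxley} J. Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.
\bibitem{PW} H. Pasten and J. T.-Y. Wang, Extensions of B\"uchi's higher powers problem to positive characteristic, \emph{Int. Math. Res. Not.} (2015).
\bibitem{SS} H. N. Shapiro and G. H. Sparer, Extension of a theorem of Mason, \emph{Comm. Pure Appl. Math.} 47 (1994).
\bibitem{SK} T. Shioda and T. Katsura, On Fermat varieties, \emph{T\^ohoku Math. J.} 31 (1979).
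\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, Weierstrass points and curves over finite fields, \emph{Proc. London Math. Soc.} 52 (1986).
\bibitem{Voloch} J. F. Voloch, Diagonal equations over function fields, \emph{Bol. Soc. Brasil. Mat.} 16 (1985).
\bibitem{Wang} J. T.-Y. Wang, A note on Wronskians and the ABC theorem in function fields of prime characteristic, \emph{Manuscripta Math.} 98 (1999).
\end{thebibliography}

\end{document}
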